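# A Near-Optimal Lower Bound for Steiner Transitive-Closure Spanners

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exponent of the logarithm in the size of Steiner transitive-closure spanners of $d$-dimensional posets. Such a spanner represents the dominance order of $n$ points in $\mathbb R^d$ by a directed graph, possibly with extra vertices, in which comparable points are joined by paths of at most $k$ edges. For constant $k\ge3$, the best constructions use about $n\log^{d-1}n$ edges, while the lower bound of Berman, Bhattacharyya, Grigorescu, Raskhodnikova, Woodruff and Yaroslavtsev is $\Omega(n\log^{\lceil (d-1)/k\rceil}n)$.

We prove two results. First, the worst-case size is $n(\log n)^{d-1\pm o(1)}$ for every constant $k\ge 3$, and more generally for $3\le k\le(\log n)^{o(1)}$. Second, $\Omega(n(\log n/\log\log n)^{d-2})$ edges are needed even with no restriction on $k$. In that case a gap of about one logarithm remains. The first proof uses a new point set, a tensor power of a space of polynomials.

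## 1 Introduction

For points $p,q\in\mathbb R^d$, write $p\preceq q$ if no coordinate of $p$ exceeds the corresponding coordinate of $q$, and $p\prec q$ if also $p\neq q$. The finite orders that arise this way are the posets of dimension at most $d$. Even in the plane, the Hasse diagram of $n$ points can have $\Omega(n^2)$ edges. With auxiliary vertices, $n\log^{O(1)}n$ edges suffice, and all the required paths can be made short. Such graphs are used in key management for access hierarchies [3, 8] and in isotonic regression [12].

A *Steiner $k$-transitive-closure spanner* of $P$, or *$k$-spanner* for short, is a directed graph whose vertex set contains $P$ and which satisfies the following for all distinct $p,q\in P$. If $p\prec q$, there is a path of at most $k$ edges from $p$ to $q$. Otherwise there is no path from $p$ to $q$. We call $k$ the *stretch*, and we allow $k=\infty$.

Let $S_{d,k}(n)$ be the least $m$ such that every set of $n$ points in $\mathbb R^d$ has a $k$-spanner with at most $m$ edges. Throughout, $d\ge2$ is fixed and hidden constants depend only on $d$.

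### 1.1 The Previous Results

On a line, the problem is a form of the partial sums problem of Yao [14] and of Alon and Schieber [2], and the answer is governed by the inverse Ackermann hierarchy. Transitive-closure spanners of general graphs were studied systematically in [6].

In $d$ dimensions, Atallah, Blanton, Fazio and Frikken [3] obtained $O(n\log^{d-1}n)$ edges with stretch $2d+O(\log^*n)$. De Santis, Ferrara and Masucci [8] reduced the stretch to three at almost no cost:
$$S_{d,3}(n)=O(n\log^{d-1}n\,\log\log n).\tag{1}$$

Berman et al. [4] settled stretch two by proving $S_{d,2}(n)=\Theta(n\log^dn)$. For constant $k\ge3$ they proved $S_{d,k}(n)=\Omega(n\log^{\lceil(d-1)/k\rceil}n)$. A bound independent of $k$ follows from Chazelle's lower bound for off-line range searching with boxes [7]. Turning boxes into dominance ranges doubles the dimension, so this gives $\Omega(n(\log n/\log\log n)^{\lfloor d/2\rfloor-1})$. Recent lower bounds for Steiner shortcuts [5] concern general digraphs, with no restriction on the dimension.

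To our knowledge, the exponent was thus undetermined for every $d\ge3$ and $k\ge3$. *Can paths of three, or ten, or any constant number of edges save a power of $\log n$ over (1)?*

### 1.2 Our Results

We show that they cannot.

**Theorem 1.** *Let $n$ be sufficiently large, let $\Lambda=\log\log n$, and let $k\ge2$. Then*
$$S_{d,k}(n)\ \ge\ \frac{n\log^{d-1}n}{2^{O(\mu)}},\qquad\text{where }\ \mu=\min\left\{\sqrt{k\Lambda},\ \Lambda^{2/3}(\log k)^{1/3}\right\}.$$
*Together with (1), this gives $S_{d,k}(n)=n(\log n)^{d-1\pm o(1)}$ whenever $3\le k\le(\log n)^{o(1)}$.*

For arbitrarily long paths, we come within one of the exponent of the upper bound.

**Theorem 2.** $S_{d,\infty}(n)=\Omega\big(n(\log n/\log\log n)^{d-2}\big)$.

**Challenges.** The boxes spanned by nearby comparable pairs come in about $\log^{d-1}n$ shapes. Each shape is a subproblem that needs about $n$ edges, but one edge can serve many subproblems. An edge that makes progress in few coordinates reveals few side lengths of the box. This is why the exponent in [4] is divided by $k$.

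Afshani [1] met a similar obstacle in on-line semigroup range searching, where one stored sum can serve many subproblems. He *glues* the subproblems with a dichotomy. A sum pays directly for the constantly many subproblems that are deepest among those it serves. Every other use is charged to a deeper subproblem served by the same sum.

Our proof has a similar dichotomy for edges. His charging relies on a random query that the data structure cannot foresee, whereas a spanner knows all its pairs in advance, so the second case needs a new argument. We construct a point set in which the deeper subproblems single out a location that both endpoints of the edge can identify from a short list. The edge can then be contracted to that location. The point set has this property at many scales, and a short path admits few contractions.

**Implications.** Consider a circuit of semigroup additions, with unbounded fan-in and depth $k$, that computes for every $q\in P$ the sum of the weights of the points $p\prec q$. Adding an edge from the output for $q$ to the input $q$ gives a $(k+1)$-spanner. Both theorems therefore bound the number of wires needed for off-line dominance range searching, even when the semigroup is idempotent.

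Similarly, a Manhattan network [10] becomes an $\infty$-spanner when each segment is oriented towards its larger endpoint. Theorem 2 therefore bounds the number of edges of Manhattan networks in $\mathbb R^d$.

## 2 Preliminaries

**Placing the vertices.** As in [4], we give the Steiner vertices positions. For a vertex $w$ reachable from $P$, let $\operatorname{pos}(w)$ be the coordinatewise maximum of the points of $P$ that reach $w$. Every vertex is considered to reach itself.

**Observation 3.** *We have $\operatorname{pos}(p)=p$ for $p\in P$. If $w$ lies on a path from $p\in P$ to $q\in P$, then $p\preceq\operatorname{pos}(w)\preceq q$.*

*Proof.* The point $p$ reaches $w$. Every point that reaches $w$ also reaches $q$, so it is dominated by $q$. The first claim is the case $p=w=q$. ∎

**Observation 4.** *If a set $P$ of at most $n$ points needs $m$ edges in every $k$-spanner, then $S_{d,k}(n)\ge nm/(2|P|)$.*

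*Proof.* Take $\lfloor n/|P|\rfloor$ translates of $P$ such that points of different translates are incomparable. Add arbitrary points to reach $n$. In a spanner of this set, the edges on paths between points of one translate form a spanner of that translate. No edge serves two translates, because a point of one would then reach a point of the other. ∎

**Definitions and notation.** Logarithms are binary unless written $\ln$. In Section 3, coordinates are strings of a fixed length over an ordered alphabet, compared lexicographically. Replacing strings by their ranks gives points of $\mathbb R^d$.

A *location* is a $d$-tuple $u=(u_1,\dots,u_d)$ of such strings. A *cell* is specified by one prefix for each coordinate, and it consists of the locations whose strings start with these prefixes. Every cell is an axis-parallel box. We write $\operatorname{cell}(C)$ for the smallest cell containing a nonempty set $C$.

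A *walk* is a sequence of locations. Its *edges* are the ordered pairs of consecutive locations.

## 3 The Lower Bound

This section proves Theorem 1. The construction has two integer parameters, $B\ge2$ and $h\ge1$, which we choose at the end.

### 3.1 Definitions and Set up

**One scale.** A *shape* is a vector $s\in\mathbb Z_{\ge0}^d$ with $s_1+\dots+s_d=B$. The number of shapes is
$$W=\binom{B+d-1}{d-1}=\Theta(B^{d-1}).$$
We start from polynomial evaluation, the classical source of well-distributed point sets [9, 11]. We evaluate at two points at a time, which gives the additional property (c) below.

**Lemma 5.** *There are a field $\mathbb F$ of size $B^{O(1)}$, an $\mathbb F$-vector space $A$ of dimension $2B+1$, linear maps $\alpha_{c,i}:A\to\mathbb F^2$ for $1\le c\le d$ and $0\le i\le B$, and a vector $\lambda_s\in A$ for every shape $s$, with the following properties.*

*(a) For each $c$, the maps $\alpha_{c,0},\dots,\alpha_{c,B}$ have common kernel $\{0\}$.*

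*(b) For each $s$, the maps $\alpha_{c,i}$ with $1\le c\le d$ and $i<s_c$ have common kernel $\mathbb F\lambda_s$. Moreover, $\alpha_{c,s_c}(\lambda_s)\ne0$ for every $c$.*

*(c) If $s\ne t$ and $s_c=t_c=i$, then $\alpha_{c,i}(\lambda_s)$ and $\alpha_{c,i}(\lambda_t)$ are linearly independent.*

*Proof.* Let $A$ be the space of univariate polynomials of degree at most $2B$. Given $2d(B+1)$ distinct field elements $a_{c,i},b_{c,i}$, define
$$\alpha_{c,i}(g)=\big(g(a_{c,i}),\,g(b_{c,i})\big),\qquad \lambda_s(X)=\prod_{c=1}^d\ \prod_{i<s_c}(X-a_{c,i})(X-b_{c,i}).$$
Each $\lambda_s$ is monic of degree $2B$. Properties (a) and (b) follow by counting roots.

Property (c) requires
$$\lambda_s(a_{c,i})\lambda_t(b_{c,i})-\lambda_t(a_{c,i})\lambda_s(b_{c,i})\ne0 .$$
Regard all evaluation points as indeterminates. Neither $\lambda_s$ nor $\lambda_t$ involves $a_{c,i}$ or $b_{c,i}$. Hence the coefficient of $a_{c,i}^{2B}$ in this determinant is $\lambda_t(b_{c,i})-\lambda_s(b_{c,i})$. It is nonzero over every field, because $\lambda_s$ and $\lambda_t$ have different linear factors.

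Multiply all these determinants and all differences of two indeterminates. The product is a nonzero polynomial of degree at most
$$\Delta=4BdW^2+(2d(B+1))^2.$$
Over a prime field with $\Delta<|\mathbb F|\le2\Delta$, some assignment does not make it vanish. That assignment gives the evaluation points. ∎

**The point set.** Let $P=A^{\otimes h}$, so that $|P|=|\mathbb F|^{(2B+1)^h}$. For a sequence $I=(i_1,\dots,i_j)$ with entries in $\{0,\dots,B\}$, write
$$\alpha_{c,I}=\alpha_{c,i_1}\otimes\dots\otimes\alpha_{c,i_j}.$$
Empty tensor products are scalars.

The $c$-th coordinate of $p\in P$ is the string of symbols $\alpha_{c,I}(p)$, with the positions $I\in\{0,\dots,B\}^h$ listed in lexicographic order. The alphabet is $(\mathbb F^2)^{\otimes h}$. We choose its order, separately for each coordinate, in Section 3.4. Nothing before that depends on the choice.

The strings depend linearly on $p$. A tensor product of injective linear maps is injective, so by (a) distinct points differ in every coordinate.

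**Subproblems.** For a sequence of shapes $\sigma=(s^1,\dots,s^j)$ with $0\le j\le h$, let
$$\lambda_\sigma=\lambda_{s^1}\otimes\dots\otimes\lambda_{s^j},\qquad V_\sigma=\lambda_\sigma\otimes A^{\otimes(h-j)},\qquad \sigma_c=(s^1_c,\dots,s^j_c).$$
A *block* of type $\sigma$ and depth $j$ is a coset of $V_\sigma$. If $j<h$, then for each shape $s$ such a block is partitioned into blocks of type $(\sigma,s)$. These are its *children of shape $s$*.

The blocks form a tree with root $P$. Its leaves are cosets of one-dimensional subspaces, and we call them *lines*. There are $|P|W^h/|\mathbb F|$ lines.

**Observation 6.** *If $x\in V_\sigma$ is nonzero, the position of the first nonzero symbol of its $c$-th string begins with $\sigma_c$.*

*Proof.* Write $x=\lambda_\sigma\otimes y$. The symbol at position $(I,I')$ is $\alpha_{c,I}(\lambda_\sigma)\otimes\alpha_{c,I'}(y)$. If $I$ precedes $\sigma_c$, some entry of $I$ is smaller than the corresponding entry of $\sigma_c$, so the first factor vanishes by (b). If $I=\sigma_c$, the first factor is nonzero by (b), and the second is nonzero for some $I'$ by (a). ∎

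The main lemma uses only the next two properties of the blocks.

**Lemma 7.** *Distinct children of a block that have the same shape have disjoint cells.*

*Proof.* Let the parent have type $\sigma$ and depth $j$. Let $C,C'$ be children of shape $s$ whose cells meet, and take $p\in C$ and $p'\in C'$. Write $p-p'=\lambda_\sigma\otimes y$.

By Observation 6, the $c$-th prefix of either cell includes every position before $(\sigma_c,s_c,0,\dots,0)$. Since the cells meet, $p$ and $p'$ agree at these positions. As $\alpha_{c,\sigma_c}(\lambda_\sigma)\neq0$, we get
$$(\alpha_{c,i}\otimes\alpha_{c,I'})(y)=0\qquad\text{for all } c,\text{ all } i<s_c,\text{ and all } I'.$$
By (a), it follows that $(\alpha_{c,i}\otimes\mathrm{id})(y)=0$ for all $c$ and $i<s_c$. Expanding $y$ in a basis of $A^{\otimes(h-j-1)}$ and applying (b) gives $y\in\lambda_s\otimes A^{\otimes(h-j-1)}$. Hence $C=C'$. ∎

Call a string *$c$-shared* by blocks $C$ and $C'$ if it is a prefix of the $c$-th coordinate of some point of $C$ and also of some point of $C'$.

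**Lemma 8.** *Let $C,C'$ be children of the same block with different shapes. Of any two strings that are $c$-shared by $C$ and $C'$, one is a prefix of the other.*

*Proof.* Let the types be $(\sigma,s)$ and $(\sigma,t)$. Suppose that neither of two shared strings $\omega,\tilde\omega$ is a prefix of the other, and let $I$ be the first position where they differ. Choose $p\in C$ and $p'\in C'$ whose $c$-th strings start with $\omega$. Choose $\tilde p\in C$ and $\tilde p'\in C'$ whose $c$-th strings start with $\tilde\omega$.

The $c$-th strings of $p-\tilde p\in V_{(\sigma,s)}$ and $p'-\tilde p'\in V_{(\sigma,t)}$ vanish before $I$ and have the same nonzero symbol at $I$. By Observation 6, $I$ begins with both $(\sigma_c,s_c)$ and $(\sigma_c,t_c)$. Thus $s_c=t_c$, and we call this value $i$. The common symbol has two expressions,
$$\theta\otimes\alpha_{c,i}(\lambda_s)\otimes\eta\ =\ \theta\otimes\alpha_{c,i}(\lambda_t)\otimes\eta' .$$
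Equal nonzero product tensors have proportional factors, which contradicts (c). ∎

### 3.2 The Main Lemma

Set
$$f=W(1+W^d)^2=B^{O(1)},\qquad J=\min\left\{k-1,\ 5\sqrt{h\ln(3k)}\right\}.$$

**Lemma 9 (The Main Lemma).** *To every ordered pair $e$ of locations one can assign a set $\mathcal L(e)$ of at most $(2d)^hf^J$ lines, so that the following holds for every line $L$. If a walk of at most $k$ edges joins two distinct points of $L$ and stays in $\operatorname{cell}(L)$, then $L\in\mathcal L(e)$ for some edge $e$ of the walk.*

An edge can lie in the cells of as many as $W^h$ lines, that is, $W$ choices at each of $h$ levels. The lemma says that on every short walk, some edge identifies the line with only $d$ choices at all but $J$ levels. When $B$ is large and $J$ is much smaller than $h$, the size of $\mathcal L(e)$ is a small power of $W^h$.

### 3.3 Proof of the Main Lemma

**Anchors.** Let $C,C'$ be siblings of different shapes. Fix a point of $C$ whose $c$-th string starts with the longest $c$-shared string, and call its $c$-th string $\operatorname{anc}_c(C,C')$. By Lemma 8, every $c$-shared string is a prefix of this anchor. In particular,
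$$p\in C\cap C'\quad\Longrightarrow\quad \operatorname{anc}_c(C,C')=p_c .\tag{2}$$

For a non-root block $C$ and a location $u$, let $\operatorname{Cand}(C,u)$ be the set of locations
$$\big(\operatorname{anc}_1(C,C_1),\dots,\operatorname{anc}_d(C,C_d)\big),$$
where each $C_c$ is a sibling of $C$, has a shape different from that of $C$, and has $u$ in its cell. By Lemma 7, each $C_c$ is determined by $u$ and its shape. Hence $|\operatorname{Cand}(C,u)|\le W^d$.

**Extreme children.** Let $D$ be a non-leaf block and let $e=(u,v)$ be a pair of locations. Consider the lines below $D$ in the tree whose cells contain both $u$ and $v$. If there are any, fix for each coordinate $c$ one such line $L_c$ whose cell has the longest $c$-th prefix.

A child of $D$ is *extreme* for $(D,e)$ if one of $L_1,\dots,L_d$ lies in its subtree. There are at most $d$ extreme children. The next lemma handles the other children.

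**Lemma 10.** *Let $L$ be a line in the subtree of a child $C$ of $D$, and let $u,v\in\operatorname{cell}(L)$. If $C$ is not extreme for $(D,(u,v))$, there is a location*
$$z\in\operatorname{Cand}(C,u)\cap\operatorname{Cand}(C,v)\cap\operatorname{cell}(L)$$
*such that $z=u$ if $u\in L$, and $z=v$ if $v\in L$.*

*Proof.* The lines $L_1,\dots,L_d$ exist, because $L$ is among the lines considered. Let $C_c$ be the child of $D$ whose subtree contains $L_c$. Then $C_c\ne C$, and the cells of both contain $u$ and $v$. By Lemma 7 their shapes differ. The location $z$ with $z_c=\operatorname{anc}_c(C,C_c)$ therefore lies in both candidate sets.

Let $\omega$ be the $c$-th prefix of $\operatorname{cell}(L)$. Both $\omega$ and the $c$-th prefix of $\operatorname{cell}(L_c)$ are prefixes of $u_c$, and the latter is at least as long. So the $c$-th strings of all points of $L\subseteq C$ and of $L_c\subseteq C_c$ start with $\omega$. Thus $\omega$ is $c$-shared by $C$ and $C_c$, and it is a prefix of $z_c$. This proves $z\in\operatorname{cell}(L)$.

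Finally, suppose $u\in L$. Then $u\in D$, so $u$ belongs to a child of $D$ with the same shape as $C_c$. The cell of that child meets $\operatorname{cell}(C_c)$ at $u$, so by Lemma 7 the child is $C_c$. Now (2) gives $z_c=u_c$ for every $c$. The same argument applies to $v$. ∎

**The sets $\mathcal L(e)$.** A *state* is a pair $(D,(u,v))$ consisting of a block and a pair of locations. A *step* leads from it to a state $(C,(u',v'))$, where $C$ is a child of $D$. We allow two kinds of steps.

- In a *cheap* step, $C$ is extreme for $(D,(u,v))$ and $(u',v')=(u,v)$.
- In an *expensive* step, $u\in\operatorname{cell}(C)$, $u'\in\{u\}\cup\operatorname{Cand}(C,u)$, and $v'\in\{v\}\cup\operatorname{Cand}(C,v)$.

Each state has at most $d$ cheap steps. By Lemma 7, an expensive step has at most $W$ choices for $C$, so each state has at most $f$ expensive steps.

Let $\mathcal L(e)$ be the set of lines $L$ such that some state $(L,e')$ can be reached from $(P,e)$ in $h$ steps, at most $J$ of them expensive. There are at most $2^h$ ways to choose which steps are expensive. Hence $|\mathcal L(e)|\le2^hd^hf^J$.

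**Shortening the walk.** Fix a line $L$ and a walk of at most $k$ edges in $\operatorname{cell}(L)$ between distinct points $p,q\in L$. Let $P=D_0,D_1,\dots,D_h=L$ be the path from the root to $L$. We modify the walk in $h$ rounds.

In round $j$, an edge $e$ of the current walk is *marked* if $D_j$ is not extreme for $(D_{j-1},e)$. We choose a set of marked edges, no two of them consecutive. We *contract* each chosen edge by replacing its two endpoints with the single location $z$ of Lemma 10.

By that lemma, the new walk stays in $\operatorname{cell}(L)$ and still goes from $p$ to $q$. Since $p\neq q$, at least one edge survives all rounds.

An edge that survives round $j$ makes a step from a state with block $D_{j-1}$ to a state with block $D_j$. The step is cheap if the edge is unmarked and neither of its neighbors is contracted. Otherwise it is a valid expensive step. Indeed, its endpoints lie in $\operatorname{cell}(L)\subseteq\operatorname{cell}(D_j)$, and each endpoint $u$ either stays or moves to a member of $\operatorname{Cand}(D_j,u)$.

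It remains to choose the contractions so that a surviving edge makes at most $J$ expensive steps. We give one strategy for each term in the definition of $J$.

*First strategy.* Whenever there is a marked edge, contract one. This happens in at most $k-1$ rounds. In every other round all steps are cheap.

*Second strategy.* If $h\le\ln(3k)$, then $h\le5\sqrt{h\ln(3k)}$ and any strategy works. Otherwise let $\gamma=\sqrt{\ln(3k)/h}$. Declare each round *active* independently with probability $\gamma$. In an active round, choose a parity uniformly at random and contract the marked edges whose positions in the current walk have that parity. In other rounds contract nothing.

By Markov's inequality, the probability of more than $3\gamma h$ active rounds is at most $1/3$.

Each time an edge is marked, it is contracted with probability $\gamma/2$, conditionally on all earlier rounds. Let $r=\lceil(2/\gamma)\ln(3k)\rceil$. A given edge of the original walk survives $r$ markings with probability at most $(1-\gamma/2)^r\le1/(3k)$. So the probability that some edge does is at most $1/3$.

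Take an outcome in which neither bad event occurs. A surviving edge makes expensive steps only in active rounds and in rounds where it is marked. Their number is at most
$$3\gamma h+(r-1)\ \le\ 3\gamma h+\frac2\gamma\ln(3k)\ =\ 5\sqrt{h\ln(3k)} .$$

Using the better strategy, some edge $e$ of the original walk has $L\in\mathcal L(e)$. This proves Lemma 9. ∎

### 3.4 The Lower Bound Proof

**Gluing the subproblems.** Fix two distinct points on every line. For each coordinate independently, order the alphabet uniformly at random. The two points differ in every coordinate, so they are comparable with probability $2^{1-d}$. Fix orders for which the chosen pair is comparable on at least a $2^{1-d}$ fraction of the lines.

Consider a $k$-spanner of $P$ with $m$ edges. By Observation 3, each comparable chosen pair gives a walk of at most $k$ edges inside the cell of its line. Every edge of these walks has the form $(\operatorname{pos}(w),\operatorname{pos}(w'))$ for an edge $(w,w')$ of the spanner. Lemma 9 therefore gives
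$$m\,(2d)^hf^J\ \ge\ 2^{1-d}\,\frac{|P|\,W^h}{|\mathbb F|}.$$
Since $W=\Theta(B^{d-1})$, and both $f$ and $|\mathbb F|$ are $B^{O(1)}$,
$$\frac m{|P|}\ \ge\ \frac{B^{(d-1)h}}{2^{O(h)}\,B^{O(J+1)}} .\tag{3}$$

**Choosing the parameters.** We claim that for every $h\ge1$,
$$S_{d,k}(n)\ \ge\ n\log^{d-1}n\cdot2^{-O(h+(J+1)\Lambda/h)} .\tag{4}$$

There is a constant $c_0\ge3$ such that
$$\log|P|=(2B+1)^h\log|\mathbb F|\le(c_0B)^{h+1}.$$
Set $B=\lfloor(\log n)^{1/(h+1)}/c_0\rfloor$.

If $B<2$, then $\Lambda=O(h)$. In this case (4) follows from $S_{d,k}(n)\ge n-1$, which holds because every non-maximal point of a chain needs an outgoing edge.

If $B\ge2$, then $|P|\le n$, $\log B\le\Lambda/h$, and
$$B^h\ \ge\ (\log n)\,2^{-\Lambda/(h+1)}(2c_0)^{-h}.$$
Now (4) follows from (3) and Observation 4.

Taking $h=\lceil\sqrt{k\Lambda}\,\rceil$ and using $J+1\le k$, the loss in (4) is $2^{O(\sqrt{k\Lambda})}$. Taking $h=\lceil\Lambda^{2/3}(\log k)^{1/3}\rceil$ and using $J+1=O(\sqrt{h\log k})$, the loss is $2^{O(\Lambda^{2/3}(\log k)^{1/3})}$.

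Finally, if $k=(\log n)^{o(1)}$, then $\log k=o(\Lambda)$ and hence $\mu=o(\Lambda)$. This proves Theorem 1. ∎

## 4 Unbounded Stretch

For long paths we count branchings. The paths leaving a point must branch about once per shape, and every branching happens very close to that point. We show that no location is this close to many points. The union bound for this step is like the one Tomon [13] uses to bound the clique number of a random family of boxes.

Let $B$ be large, and keep the shapes and the number $W$ from Section 3.1. Put $b=(B+2)^{2d}$ and $N=b^B$. For $\tau\in\mathbb Z_{\ge0}^d$, a *$\tau$-cell* of $[0,1)^d$ is obtained by fixing the first $\tau_c$ base-$b$ digits of coordinate $c$, for every $c$. Two points of the cube are *close* if they lie in a common $\tau$-cell with $\tau_1+\dots+\tau_d=B+1$.

Given a point set $P$, a point $p\in P$ and a shape $s$, call $(p,s)$ *good* if both of the following hold:

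- the $s$-cell of $p$ contains exactly one other point $p^s$ of $P$;
- in every coordinate $c$, digit number $s_c+1$ of $p^s$ is larger than that of $p$.

**Lemma 11.** *There is a set $P$ of $N$ points with $\Omega(NW)$ good pairs such that every point of the cube is close to fewer than $r=2d(B+1)+2$ points of $P$.*

*Proof.* Choose $N$ points independently and uniformly from the cube. A pair $(p,s)$ is good with probability
$$\Big(1-\frac1N\Big)^{N-1}\Big(\frac{b-1}{2b}\Big)^d\ \ge\ \kappa:=\frac{4^{-d}}3 .$$
There are $NW$ pairs in all. Hence, with probability at least $\kappa/2$, at least $\kappa NW/2$ of them are good.

A random point is close to a fixed $u$ with probability at most
$$(B+2)^{d-1}b^{-B-1}\le b^{-1/2}/N.$$
So $r$ or more points are close to $u$ with probability at most $b^{-r/2}$. Closeness depends only on the first $B+1$ digits of each coordinate of $u$. By a union bound, the second property fails with probability at most $b^{d(B+1)-r/2}=1/b$. This is less than $\kappa/2$ for large $B$. ∎

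*Proof of Theorem 2.* Consider an $\infty$-spanner of this set with $m$ edges. Fix $p\in P$, and let $g(p)$ be the number of good pairs $(p,s)$.

The points $p^s$ dominate $p$. They are distinct, because $s$ can be read from the first digits at which $p$ and $p^s$ differ. They are pairwise incomparable, because $p\prec p^s\prec p^t$ would put a third point in the $t$-cell of $p$.

Suppose $g(p)\ge2$. Take a minimal directed tree in the spanner that is rooted at $p$ and reaches all the points $p^s$. By incomparability, its leaves are exactly these points. At least $g(p)$ of its edges therefore leave vertices with two or more children. Charge these edges to $p$.

Let $w$ be a vertex with two or more children. It lies on paths from $p$ to two different leaves $p^s$ and $p^t$. By Observation 3, $\operatorname{pos}(w)$ lies in both the $s$-cell and the $t$-cell of $p$. The coordinatewise maximum of $s$ and $t$ has sum at least $B+1$, so $\operatorname{pos}(w)$ is close to $p$.

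By Lemma 11, each edge of the spanner is thus charged to fewer than $r$ points. Hence
$$rm\ \ge\ \sum_{p\in P}\big(g(p)-1\big)=\Omega(NW),$$
and $m=\Omega(NB^{d-2})$. The largest $B$ with $N\le n$ is $\Theta(\log n/\log\log n)$, so Observation 4 completes the proof. ∎

## 5 Conclusions

For every constant stretch $k\ge3$, and for stretch up to $(\log n)^{o(1)}$, Steiner transitive-closure spanners of $d$-dimensional posets have worst-case size $n(\log n)^{d-1\pm o(1)}$. The construction of De Santis, Ferrara and Masucci thus has the optimal exponent throughout this range.

Two questions remain open. (i) What is the exact lower-order factor for constant $k$? Our bounds differ by $2^{O(\sqrt{k\log\log n})}$. (ii) What is the exponent for unbounded stretch when $d\ge3$? By Theorem 2 it lies between $d-2$ and $d-1$. By Theorem 1, any construction that saves a fixed power of $\log n$ must have stretch $(\log n)^{\Omega(1)}$.
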